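\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\ii}{{\rm i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\title{Rotating and Spiral Wave Solutions to Lattice Dynamical Systems: All Coupling Strengths and Non-Odd Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rotating waves on the infinite square lattice have been constructed for phase oscillators with an odd coupling function, and for Ginzburg--Landau lattices with weak coupling. Here we remove both restrictions. We show that the phase system has a one-armed rotating wave for every coupling function that is continuous and strictly increasing on $[-\pi/2,\pi/2]$. We then prove Bramburger's conjecture that the rotating wave of the Ginzburg--Landau lattice persists for all coupling strengths. The wave is unique in a natural class, and forms an analytic curve joining the anti-continuum limit to the vortex of the continuum equation. Finally, at every coupling strength, we show that a small twist $q$ turns this wave into an Archimedean spiral, with frequency shift asymptotic to a multiple of $q^{-1}e^{-\pi/q}$. This proves the lattice form of Hagan's selection law and identifies its constant.
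\end{abstract}

\section{Introduction}

A planar medium of identical oscillators can sustain a wave that turns indefinitely about a point where the phase is undefined. For the complex Ginzburg--Landau equation in the plane, one finds such waves by separating the polar angle and solving an ordinary differential equation in the radius. A lattice dynamical system admits no such reduction. On the square lattice only rotations through right angles survive, and the problem remains two-dimensional.

We study two systems of this kind. The first is the Ginzburg--Landau lattice
\begin{equation}\label{GL}
\dot Z_x=\alpha\sum_{y\sim x}(Z_y-Z_x)+\ii\omega Z_x+(1+\ii q)(1-|Z_x|^2)Z_x,
\end{equation}
where $x$ ranges over the infinite square lattice and $y$ over the four neighbours of $x$. We call $\alpha$ the \emph{coupling strength} and $q\in\mathbb R$ the \emph{twist}. The second is the phase system
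\begin{equation}\label{Phase}
\dot\vartheta_x=\omega+\sum_{y\sim x}H(\vartheta_y-\vartheta_x),
\end{equation}
with a $2\pi$-periodic coupling function $H$.

\subsection{Rotating Waves in Discrete and Continuous Space}

Paullet and Ermentrout constructed rotating waves on finite square lattices, for phase systems with odd coupling \cite{PE1} and for systems of type \eqref{GL} \cite{PE2}. The infinite lattice was treated by Bramburger. His main theorem \cite[Theorem 5.1]{B1} gives a rotating wave of \eqref{Phase} when $H$ is smooth and odd, with $H'>0$ on $(-\pi/2,\pi/2)$. For $H=\sin$ this wave solves \eqref{GL} with $q=0$ in the anti-continuum limit $\alpha\to0^+$, and he conjectured that it persists for all $\alpha>0$ \cite[Conjecture 6.1]{B1}. The sequel \cite{B2} treats persistence for sufficiently small $\alpha$, for a wider class of nonlinearities, and stability in the phase and weak coupling regimes is studied in \cite{B3,B4}. For $q=0$ the stationary equation also describes dark vortices of the discrete Gross--Pitaevskii equation, whose continuation from the two limits is investigated in \cite{CJKL}.

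In continuous space, a nonzero twist bends the lines of constant phase into spirals. Existence for small $q$ goes back to Greenberg \cite{Gr} and to Kopell and Howard \cite{KH}. Hagan \cite{Ha} found by matched asymptotics that the one-armed spiral selects a wavenumber of order $q^{-1}e^{-\pi/(2q)}$, and his formula was proved by Aguareles, Baldom\'a and M-Seara \cite{ABS}. These works use the radial equation. On the lattice, Allen and Cross \cite{AC} applied Hagan's formula to \eqref{Phase} with $H=\sin+q(1-\cos)$ by way of a continuum approximation, and fitted its constant to simulations.

\subsection{The Model}

Write $\Delta z_x=\sum_{y\sim x}(z_y-z_x)$. For $\alpha>0$ and a nowhere vanishing $z$, the function $Z_x(t)=e^{\ii(\omega+\alpha\nu)t}z_x$ solves \eqref{GL} exactly when
\begin{equation}\label{Steady}
\alpha\re\frac{\Delta z}{z}+1-|z|^2=0,\qquad
\im\frac{\Delta z}{z}-q\re\frac{\Delta z}{z}=\nu .
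\end{equation}
The real number $\nu$ is one of the unknowns. We consider \eqref{Steady} for all $\alpha\ge0$. At $\alpha=0$ it says that $|z|=1$ and that the phases of $z$ form a locked state of \eqref{Phase}, with frequency $\omega+\nu$ and the Kuramoto--Sakaguchi coupling $H=\sin+q(1-\cos)$.

We prove three results.
\begin{itemize}
\item Theorem~\ref{thm:phase} removes oddness and smoothness from \cite[Theorem 5.1]{B1}.
\item Theorem~\ref{thm:GL} proves \cite[Conjecture 6.1]{B1}. It also gives uniqueness, analytic dependence on $\alpha\in[0,\infty)$, the far field, and the limit $\alpha\to\infty$.
\item Theorem~\ref{thm:spiral} gives a spiral wave solution of \eqref{Steady} for every $\alpha\geq0$ and all small $q>0$, with
\[
\nu=C_\alpha q^{-1}e^{-\pi/q}(1+O(q)).
\]
The constant $C_\alpha$ is expressed through the untwisted wave.
\end{itemize}

\subsection{Outline of the Paper}

Section~\ref{sec:def} defines one-armed waves and collects estimates for the lattice Laplacian. Section~\ref{sec:phase} treats the phase system by a maximum principle for phase differences. Section~\ref{sec:GL} treats $q=0$, where the real and imaginary parts of the wave are positive solutions of one linear equation on two half-planes. Section~\ref{sec:spiral} uses that wave as the core of a spiral, and ends with the questions that remain open.

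\section{One-Armed Rotating Waves in Lattice Systems}\label{sec:def}

We put the centre of rotation at the origin and take
\[
\Lambda=\{x=x_1+\ii x_2:\ x_1,x_2\in\mathbb Z+\tfrac12\},\qquad
\Lambda_N=\{x\in\Lambda:\ |x_1|,|x_2|<N\}.
\]
The four sites of $\Lambda_1$ form the \emph{core}, and the four edges joining them are the \emph{core edges}. Write $\nabla_{xy}f=f_y-f_x$ and $|\nabla f|_x=\max_{y\sim x}|\nabla_{xy}f|$. The sum $\sum_y$ runs over the neighbours of $x$, and $\sum_{xy}$ over unoriented edges. A function $f$ is \emph{invariant} if $f_{\ii x}=f_x$. An invariant function is \emph{symmetric} if $f_{\bar x}=f_x$, and \emph{alternating} if $f_{\bar x}=-f_x$.

For $x\sim y$ let $a_{xy}=\operatorname{Arg}(y/x)$. Then $|a_{xy}|\le\pi/2$, with equality on the core edges. The circulation of $a$ is $2\pi$ around the central square and zero around every other unit square.

\begin{defn}\label{def:wave}
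Let $z_x=r_xe^{\ii\phi_x}x/|x|$, with $r>0$ and $\phi$ real and invariant. Its {\bf phase differences} are $\theta_{xy}=a_{xy}+\nabla_{xy}\phi$. We call $z$, and also $\phi$, {\bf one-armed} if $|\theta_{xy}|<\pi/2$ on all edges other than the core edges.
\end{defn}

Such a function satisfies $z_{\ii x}=\ii z_x$. Hence, for $\Omega\ne0$, a quarter turn of $e^{\ii\Omega t}z$ is a time shift by a quarter period. This is the definition of a rotating wave in \cite{B1}, up to a reflection of the lattice that fixes the sense of rotation. The bound on $\theta_{xy}$ ensures that there is a single phase singularity. It excludes periodic arrays such as $(\sin\pi x_1+\ii\sin\pi x_2)/\sqrt2$.

\subsection{Estimates for the Lattice Laplacian}

We use two classical facts \cite[Sections 4.4 and 6.3]{LL}. There is a function $G$ on $\mathbb Z^2$, with the symmetries of the square, such that $\Delta G=\delta_0$ and $G(x)=\frac1{2\pi}\log(1+|x|)+O(1)$. Also, if $f\geq0$ is harmonic on the square $S$ of integer half-width $\ell\geq1$ about $x$, then $|\nabla f|_x\le Cf_x/\ell$. Iterating the second fact shows that differences of $G$ of order $n\ge1$ are $O((1+|x|)^{-n})$. For any $f\ge0$ on $S$ we also obtain
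\begin{equation}\label{grad}
|\nabla f|_x\le C\big(\ell^{-1}f_x+\ell m\big),\qquad m=\max_S|\Delta f|.
\end{equation}
Indeed, the convolution of $\mathbf 1_S\Delta f$ with $G-\frac1{2\pi}\log\ell$ is $O(\ell^2m)$ on $S$ and has gradient $O(\ell m)$. Subtract it from $f$, add $C\ell^2m$, and apply the harmonic estimate. For $f$ of either sign, \eqref{grad} holds with the oscillation of $f$ on $S$ in place of $f_x$.

Let $\Psi_x=F(\log|x|)$, and suppose that the derivatives of $F$ of orders one to four are bounded by $m$ within distance $1$ of $\log|x|$. Taylor's theorem gives
\begin{equation}\label{radial}
\Delta\Psi_x=\frac{F''(\log|x|)}{|x|^2}+O(m|x|^{-4}),\qquad
\sum_ya_{xy}\nabla_{xy}\Psi=O(m|x|^{-3}).
\end{equation}
Comparing discrete and continuous fluxes through the boundary of the union of the unit cells centred in $\{|x|\le\rho\}$, we also have, as $\rho\to\infty$,
\begin{equation}\label{logflux}
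\sum_{|x|\le\rho}\Delta\log|x|=2\pi+o(1),\qquad
\frac12\sum_{|x|\le\rho}\Delta\log^2|x|=2\pi\log\rho+o(1).
\end{equation}
The cutoffs $\eta_n(x)=\max\{0,\min\{1,2-\log|x|/\log n\}\}$ tend to $1$ pointwise and satisfy $\sum_{xy}|\nabla_{xy}\eta_n|^2\to0$.

Put $\|f\|_\gamma=\sup|x|^\gamma|f_x|$, and let $X_\gamma$ be the space of real invariant functions for which this norm is finite. The inclusion $X_{\gamma'}\subset X_\gamma$ is compact for $\gamma'>\gamma$. For $f\in X_\gamma$ with $\gamma>1$, define
\[
(Pf)_x=\sum_{y\in\Lambda}\Big[G(x-y)-\frac14\sum_{x'\in\Lambda_1}G(x'-y)\Big]f_y .
\]
Then $\Delta Pf=f$, the function $Pf$ vanishes on the core, and $P$ commutes with the symmetries of the square.

\begin{lemma}\label{lem:P}
We have $\|\nabla Pf\|_{\gamma-1}\le C\|f\|_\gamma$ in each of the following cases:
\begin{itemize}
\item[(a)] $1<\gamma<2$;
\item[(b)] $\gamma=5/2$ and $\sum f=0$, in which case $Pf$ is bounded;
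\item[(c)] $\gamma\in\{3,4\}$ and $f$ is alternating, in which case $\|Pf\|_{\gamma-2}\le C\|f\|_\gamma$.
\end{itemize}
In each case, if $\Delta\psi=f$ and $\nabla\psi\to0$ at infinity, then $\psi-Pf$ is constant.
\end{lemma}

\begin{proof}
A first difference of $Pf$ equals $\sum_{y\in\Lambda}G'(x-y)f_y$, where $G'$ is the corresponding difference of $G$. Take $\|f\|_\gamma=1$. The terms with $|y|\ge|x|/4$ contribute $O(|x|^{1-\gamma})$, and in case (a) so do the others.

In case (b), replace $G'(x-y)$ for $|y|<|x|/4$ by its value at a core site $y$. The error is $O(|y||x|^{-2})$, and $\sum_{|y|<|x|/4}f_y=O(|x|^{-1/2})$, which gives the estimate. In case (c), replace it by a quadratic Newton polynomial in $y$, with error $O(|y|^3|x|^{-4})$. An alternating function is odd in each coordinate and odd under their exchange. It therefore annihilates quadratic polynomials on every centred disc, and the estimate follows.

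The bounds on $Pf$ follow by summing along a path. In case (b) we start at the core, and in case (c) at a point of comparable modulus on a diagonal, where $Pf$ vanishes. Finally, the first differences of $\psi-Pf$ are harmonic and tend to zero, so they vanish.
\end{proof}

\section{Rotating Waves of the Phase System}\label{sec:phase}

\begin{hyp}\label{hyp}
The $2\pi$-periodic function $H$ is continuous and strictly increasing on $[-\pi/2,\pi/2]$.
\end{hyp}

\begin{thm}\label{thm:phase}
Under Hypothesis~\ref{hyp} there are $\nu\in\mathbb R$ and a one-armed $\phi$ such that
\begin{equation}\label{locked}
\sum_yH(\theta_{xy})=\nu\qquad\text{for all }x\in\Lambda .
\end{equation}
Thus $\vartheta_x=(\omega+\nu)t+\arg x+\phi_x$ solves \eqref{Phase}. If $H$ is odd, then $\nu=0$.
\end{thm}

Without oddness the reflection symmetry used in \cite{PE1,B1} is lost, and the frequency is unknown. We find the frequency by the vanishing discount method familiar from Hamilton--Jacobi equations \cite{LPV}. The phase differences are controlled through the following identity. If $\xi,\xi'\in\{\pm1,\pm\ii\}$ and $(x,x+\xi)$ is not a core edge, then
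\begin{equation}\label{curl}
\theta_{x+\xi,\,x+\xi+\xi'}-\theta_{x,\,x+\xi'}
=\theta_{x+\xi',\,x+\xi'+\xi}-\theta_{x,\,x+\xi}.
\end{equation}
This is immediate for $\xi'=\pm\xi$. Otherwise it says that the circulation around a noncentral square vanishes. We begin on a finite lattice.

\begin{lemma}\label{lem:finite}
Let $\tilde H:\mathbb R\to\mathbb R$ be bounded, continuous and nondecreasing, with $\tilde H(0)=0$. For every $N\geq 2$ there is an invariant $\phi$ on $\Lambda_N$ such that
\begin{equation}\label{discount}
N^{-1}\phi_x=\sum_{y\sim x,\ y\in\Lambda_N}\tilde H(\theta_{xy}),\qquad x\in\Lambda_N,
\end{equation}
and $|\theta_{xy}|\le\pi/2$ on all edges of $\Lambda_N$.
\end{lemma}

\begin{proof}
The right side of \eqref{discount} is a bounded continuous map of the space of invariant functions into itself, so Brouwer's theorem gives a solution. Set $\theta_{xy}=0$ on edges leaving $\Lambda_N$, so that the sum may be taken over all four neighbours.

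Suppose that the maximum of $\theta$ over oriented edges exceeds $\pi/2$, and is attained on $(x,x+\xi)$. This is not a core edge, since $\phi$ is constant on the core. We claim that
\[
\theta_{x+\xi,\,x+\xi+\xi'}\le\theta_{x,\,x+\xi'}\qquad\text{for all four }\xi'.
\]
For $\xi'=\pm\xi$ this follows from maximality and antisymmetry. For $\xi'\perp\xi$, either both edges leave $\Lambda_N$ and both sides vanish, or \eqref{curl} applies and its right side is nonpositive. This proves the claim. Now \eqref{discount} gives $\phi_{x+\xi}\le\phi_x$, so $\theta_{x,x+\xi}\le a_{x,x+\xi}\le\pi/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
Let $\tilde H$ equal $H-H(0)$ on $[-\pi/2,\pi/2]$, extended continuously by constants. Let $\phi^N$ be given by Lemma~\ref{lem:finite}, and let $m_N$ be its value on the core. Then $|\nabla_{xy}\phi^N|\le\pi$, and $m_N/N$ is bounded. Along a subsequence $\phi^N-m_N$ converges pointwise to an invariant $\phi$, and $m_N/N$ converges. At every site $\phi^N_x/N$ has the same limit as $m_N/N$. Hence \eqref{locked} holds, and $|\theta_{xy}|\le\pi/2$.

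Suppose that $\theta_{x,x+\xi}=\pi/2$ on a non-core edge. The four differences \eqref{curl} are nonpositive. By \eqref{locked} at $x$ and $x+\xi$ and strict monotonicity, they all vanish. So the four neighbouring translates of the edge also carry $\pi/2$. The translates of this edge form a square lattice, which stays connected when the two core edges among them are removed. Therefore every translate carries $\pi/2$, including those two core edges. But one of them carries $-\pi/2$. This contradiction shows that $\phi$ is one-armed.

If $H$ is odd, summing \eqref{locked} over $\Lambda_N$ gives $4N^2\nu=O(N)$, so $\nu=0$.
\end{proof}

\section{Persistence for All $\alpha>0$}\label{sec:GL}

When $q=\nu=0$, system \eqref{Steady} says that there is a real function $\mu$ with
\begin{equation}\label{mu}
-\Delta z=\mu z,\qquad |z|^2=1-\alpha\mu .
\end{equation}
We call $z=u+\ii v$ \emph{equivariant} if $z_{\ii x}=\ii z_x$ and $z_{\bar x}=\overline{z_x}$. Then $u$ is odd in $x_1$ and even in $x_2$, and $v_x=u_{-\ii x}$. A solution of \eqref{mu} is \emph{admissible} if it is bounded, equivariant, not identically zero, and $u\ge0$ on $\Lambda_+=\{x_1>0\}$. From now on, constants may depend on $\alpha$.

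\begin{thm}\label{thm:GL}
For every $\alpha\ge0$ there is exactly one admissible solution $z^\alpha$. It is one-armed, $|z^\alpha|\le1$, and the following hold.
\begin{itemize}
\item[(i)] The map $\alpha\mapsto z^\alpha\in\ell^\infty(\Lambda)$ is real analytic on $[0,\infty)$, and $e^{\ii\pi/4}\overline{z^0}$ is the wave constructed in \cite{B1} for $H=\sin$.
\item[(ii)] In the notation of Definition~\ref{def:wave},
\[
r_x=1-\frac{\alpha}{2|x|^2}+O(|x|^{-4}),\qquad \mu_x=|x|^{-2}+O(|x|^{-4}),
\]
while $\phi_x=O(|x|^{-2})$ and $|\nabla\phi|_x=O(|x|^{-3})$.
\item[(iii)] Let $U(x)=F(|x|)x/|x|$, with $0<F<1$ on $(0,\infty)$, be the standard degree-one vortex of $\Delta U+(1-|U|^2)U=0$ in the plane \cite{HH}. For every $L>0$,
\[
\max_{|x|\le L\sqrt\alpha}\big|z^\alpha_x-U(x/\sqrt\alpha)\big|\to0\qquad\text{as }\alpha\to\infty.
\]
\end{itemize}
\end{thm}

The proof takes four lemmas.

\subsection{Existence and Uniqueness}

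An admissible solution has $u>0$ on $\Lambda_+$. Indeed, if $u_x=0$ at some $x\in\Lambda_+$, then $\Delta u_x=0$ and $u\geq0$ at every neighbour, because a neighbour across the axis carries $-u_x=0$. The zero then spreads over $\Lambda_+$, forcing $z\equiv0$. In particular $z$ never vanishes and $\mu$ is symmetric.

For finitely supported $f$ put
\[
Q_\mu(f)=\sum_{xy}|\nabla_{xy}f|^2-\sum_x\mu_x|f_x|^2 .
\]
If $f$ is odd in $x_1$, we have the ground state representation
\begin{equation}\label{ground}
Q_\mu(f)=2\sum_{xy\subset\Lambda_+}u_xu_y\,|\nabla_{xy}(f/u)|^2\ge0 .
\end{equation}
To see this, put $g=f/u$ and sum the identity
\[
|\nabla_{xy}(ug)|^2=\nabla_{xy}u\,\nabla_{xy}(u|g|^2)+u_xu_y|\nabla_{xy}g|^2 .
\]
The last term vanishes on edges crossing $\{x_1=0\}$, since $g$ is even in $x_1$. The analogous formula with $v$ holds for functions odd in $x_2$. The next proof adapts the argument of Brezis and Oswald \cite{BO}.

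\begin{lemma}\label{lem:unique}
For each $\alpha\ge0$ there is at most one admissible solution.
\end{lemma}

\begin{proof}
Let $(z,\mu)$ and $(\tilde z,\tilde\mu)$ be admissible. By \eqref{ground} and boundedness, $Q_\mu(\eta_nu)$ and $Q_{\tilde\mu}(\eta_n\tilde u)$ tend to zero. Using a quarter turn to exchange $u^2$ and $v^2$, and then \eqref{mu}, we obtain
\begin{align*}
Q_\mu(\eta_n\tilde u)+Q_{\tilde\mu}(\eta_nu)
&=\sum\eta_n^2(\mu-\tilde\mu)(u^2-\tilde u^2)+o(1)\\
&=-\frac\alpha2\sum\eta_n^2(\mu-\tilde\mu)^2+o(1).
\end{align*}
Both terms on the left are nonnegative, so both tend to zero. By \eqref{ground}, $\tilde u/u$ is a positive constant $c$. Thus $\tilde z=cz$, so $\tilde\mu=\mu$, and \eqref{mu} gives $c=1$.
\end{proof}

\begin{lemma}\label{lem:exist}
For each $\alpha\ge0$ there is an admissible solution. It is one-armed, with $|z|\le1$ and $0\le\mu\le5$, and $\phi$ can be chosen alternating with $|\phi|\le\pi/4$.
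\end{lemma}

\begin{proof}
Let $\alpha>0$. Among equivariant functions equal to $x/|x|$ outside $\Lambda_N$, choose a minimizer of
\[
E_N(z)=\frac\alpha2\sum_{xy\text{ meeting }\Lambda_N}|\nabla_{xy}z|^2+\frac14\sum_{x\in\Lambda_N}(1-|z_x|^2)^2 .
\]
Projecting onto the unit disc, we may assume $|z|\le1$. On the wedge $W=\{0<x_2\le x_1\}$, replace $(u,v)$ by $(\max\{|u|,|v|\},\min\{|u|,|v|\})$, and extend equivariantly. This is consistent on the diagonal, where $u=v$. The replacement is $1$-Lipschitz and preserves $|z|$. Up to symmetry, every edge either lies in $W$, or joins some $x\in W$ to $\bar x$ and has $|\nabla_{xy}z|^2=4v_x^2$. So $E_N$ does not increase, and we may assume that $z$ maps each closed octant into itself.

The gradient of $E_N$ at an equivariant function is equivariant, so it vanishes at the minimizer. Thus \eqref{mu} holds on $\Lambda_N$. A zero of $u$ in $\Lambda_+$ would spread to the exterior of $\Lambda_N$, so $u>0$ on $\Lambda_+$, and \eqref{ground} holds for $f$ supported in $\Lambda_N$.

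Let $N\to\infty$ along a subsequence. The pointwise limit solves \eqref{mu}, preserves the octants, and has $Q_\mu\ge0$ on functions odd in $x_1$. If it were identically zero we would have $\mu\equiv1/\alpha$, and a slowly varying $f$ would give $Q_\mu(f)<0$. So it is admissible. On $\Lambda_+$ we have $\mu_xu_x=4u_x-\sum_yu_y\le5u_x$, whence $0\le\mu\le5$. This bound allows a subsequential limit as $\alpha\to0$, which has $|z|=1$ and settles the case $\alpha=0$.

The function $u-v$ is nonnegative on $\{x_1\ge x_2\}$ and solves $(\Delta+\mu)(u-v)=0$. It is positive at $(1-\ii)/2$, and hence on all of $\{x_1>x_2\}$. So $0<\arg z\le\pi/4$ on $W$, with equality only on the diagonal. Put $\phi=\operatorname{Arg}(z/x)$. Edges in $W$ have $|\theta_{xy}|<\pi/4$. The edge from $x\in W$ to $\bar x$ has $|\theta_{x\bar x}|=2\arg z_x$, which is less than $\pi/2$ unless $x$ is in the core.
\end{proof}

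\subsection{The Far Field}

If $z^*$ never vanishes and $c_{xy}=z^*_y/z^*_x$, then
\begin{equation}\label{S}
\frac{\Delta(z^*e^w)}{z^*e^w}-\frac{\Delta z^*}{z^*}=\cS(w):=\sum_yc_{xy}\big(e^{\nabla_{xy}w}-1\big).
\end{equation}
For $w=s+\ii\psi$, omitting the subscripts $xy$,
\begin{equation}\label{ReIm}
\begin{aligned}
\re\cS&=\sum_y\big[\re c\,(e^{\nabla s}\cos\nabla\psi-1)-\im c\,e^{\nabla s}\sin\nabla\psi\big],\\
\im\cS&=\sum_y\big[\re c\,e^{\nabla s}\sin\nabla\psi+\im c\,(e^{\nabla s}\cos\nabla\psi-1)\big].
\end{aligned}
\end{equation}
We first take for $z^*$ the approximate solution $\hat z^\alpha=e^{-\alpha/(2|x|^2)}x/|x|$. By Taylor's theorem,
\begin{equation}\label{approx}
c_{xy}=1+\ii a_{xy}+O(|x|^{-2}),\qquad \frac{\Delta\hat z^\alpha}{\hat z^\alpha}=-|x|^{-2}+O(|x|^{-4}).
\end{equation}

\begin{lemma}\label{lem:far}
We have $z^\alpha=\hat z^\alpha e^{s+\ii Pf}$, with $s\in X_4$ symmetric and $f\in X_4$ alternating. The estimates of Theorem~\ref{thm:GL}(ii) hold.
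\end{lemma}

\begin{proof}
\emph{Step 1: decay.} Apply \eqref{ground} to the odd extension of a translate of $\eta_n$ centred near a distant site of $W$. Since $\mu\ge0$, this shows that $\mu\to0$ at infinity. Hence $r\to1$, and $\nabla z\to0$ by \eqref{grad}. So
\[
M_1(\rho)=\sup_{|x|\ge\rho,\ y\sim x}|\theta_{xy}|\quad\text{and}\quad M_2(\rho)=\sup_{|x|\ge\rho}(1-r_x)
\]
tend to zero.

\emph{Step 2: a first rate.} In polar form the equations are
\begin{equation}\label{polar}
\sum_yr_y\sin\theta_{xy}=0,\qquad
\big(r(1+r)-\alpha\Delta\big)(1-r)=\alpha\sum_yr_y(1-\cos\theta_{xy}).
\end{equation}
Suppose that $\delta$ is small and
\begin{equation}\label{induct}
M_1(\rho)\le\delta,\qquad M_2(\rho)\le(2\alpha+1)\delta^2 .
\end{equation}
The first equation gives $\sum_y\theta_{xy}=O(\delta^3)$ for $|x|\ge\rho+1$. On a square that does not contain the origin, $\theta$ is the gradient of a branch of $\arg x+\phi$, whose oscillation is at most $2\pi$. So \eqref{grad} gives $M_1(\rho+3\ell)\le C_0(\ell^{-1}+\ell\delta^3)$. For $\ell=\lceil4C_0/\delta\rceil$ and small $\delta$, this is at most $\delta/2$.

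For $\rho'\ge\rho+3\ell$, the second equation and $r(1+r)\ge1$ give
\[
(1+4\alpha)M_2(\rho'+1)\le4\alpha M_2(\rho')+2\alpha(\delta/2)^2 .
\]
After $\ell$ iterations, again for small $\delta$,
\[
M_2(\rho+4\ell)\le\Big(\frac{4\alpha}{1+4\alpha}\Big)^{\ell}(2\alpha+1)\delta^2+2\alpha(\delta/2)^2\le(2\alpha+1)(\delta/2)^2 .
\]
Thus \eqref{induct} for $(\rho,\delta)$ implies \eqref{induct} for $(\rho+O(1/\delta),\delta/2)$. Starting from Step 1 and iterating, we get $M_1=O(\rho^{-1})$ and $M_2=O(\rho^{-2})$.

\emph{Step 3: improving the rate.} Write $z^\alpha=\hat z^\alpha e^{s+\ii\phi}$. By \eqref{S} and \eqref{approx},
\[
\im\cS=O(|x|^{-4}),\qquad \alpha\re\cS-|\hat z^\alpha|^2(e^{2s}-1)=O(|x|^{-4}).
\]
Suppose that $s=O(|x|^{-\gamma})$ and $\nabla\phi=O(|x|^{1-\gamma})$, where $\gamma\in\{2,3\}$. Step 2 gives this for $\gamma=2$. By \eqref{ReIm} and the first equation, $\Delta\phi=O(|x|^{-\gamma-1})$. Lemma~\ref{lem:P}(c) gives $\phi=P\Delta\phi$ and $\nabla\phi=O(|x|^{-\gamma})$. The second equation now gives $(2-\alpha\Delta)s=O(|x|^{-\gamma-1})$. The inverse of $2-\alpha\Delta$ on $\ell^\infty$ has an exponentially decaying kernel, so $s=O(|x|^{-\gamma-1})$.

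Applying this twice gives $s\in X_4$ and $f=\Delta\phi\in X_4$. The estimates for $r$ and $\phi$ follow, the latter by Lemma~\ref{lem:P}(c). Since $\re\cS=O(|x|^{-4})$, the estimate for $\mu$ follows from \eqref{approx}.
\end{proof}

\subsection{The Curve of Solutions}

From here on we take $z^*=z=z^\alpha$ in \eqref{S}. Lemma~\ref{lem:far} gives again $c_{xy}=1+\ii a_{xy}+O(|x|^{-2})$. The linearization of $\cS$ is $\cD w=\sum_yc_{xy}\nabla_{xy}w$.

\begin{lemma}\label{lem:kernel}
Let $w=s+\ii\psi$ be bounded and invariant, with $\alpha\re\cD w=2r^2s$ and $\im\cD w=0$. Then $s=0$ and $\psi$ is constant.
\end{lemma}

\begin{proof}
The function $\zeta=zw$ satisfies $(\Delta+\mu)\zeta=z\cD w$, so
\[
\re\big(\bar\zeta(\Delta+\mu)\zeta\big)=r^2s\re\cD w=\tfrac\alpha2(\re\cD w)^2\ge0 .
\]
Summation by parts gives $Q_\mu(\eta_n\zeta)\le\sum_{xy}|\zeta_x\zeta_y||\nabla_{xy}\eta_n|^2\to0$. Since $\zeta_{-x}=-\zeta_x$, we can split $\zeta$ into a part odd in $x_1$ and even in $x_2$, and a part with the opposite parities. These classes are orthogonal for $Q_\mu$. By \eqref{ground} and its analogue for $v$, we get $\zeta=Au+Bv$ with $A,B\in\mathbb C$. The relation $\zeta_{\ii x}=\ii\zeta_x$ forces $B=\ii A$. So $w$ is constant, $\cD w=0$, and $s=0$.
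\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GL}]
Only (i) and (iii) remain. The phases $\bar\theta$ constructed in \cite{B1} lie in $[0,\pi/4]$ on $W$. They change to $-\bar\theta$ under reflection in the diagonal, and to $\pi/2-\bar\theta$ under $x\mapsto\bar x$. So $e^{\ii(\pi/4-\bar\theta)}$ is admissible for $\alpha=0$, and equals $z^0$.

Let $Y\subset X_4\times X_4$ consist of the pairs $(s,f)$ with $s$ symmetric and $f$ alternating. Let $\mathcal F(\alpha,s,f)$ be the pair of left sides of \eqref{Steady}, with $q=0$, evaluated at $\hat z^\alpha e^{s+\ii Pf}$. By Lemma~\ref{lem:P}(c), \eqref{ReIm} and \eqref{approx}, $\mathcal F$ maps $\mathbb R\times Y$ to $Y$. Written with exponentials, sines and cosines, it extends to complex arguments. The extension is holomorphic at each site and, by the same expansions, locally bounded in norm. Hence $\mathcal F$ is analytic.

At the zero provided by Lemma~\ref{lem:far}, the derivative in $(s,f)$ is
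\[
(s,f)\mapsto(\alpha\re\cD w-2r^2s,\ \im\cD w),\qquad w=s+\ii Pf .
\]
It differs from the invertible triangular operator
\[
(s,f)\mapsto\Big((\alpha\Delta-2)s-\alpha\sum_y\im c_{xy}\nabla_{xy}Pf,\ f\Big)
\]
by an operator bounded from $Y$ to $X_5\times X_5$, which is compact on $Y$. It is injective by Lemma~\ref{lem:kernel}, and is therefore an isomorphism.

The implicit function theorem now gives an analytic curve of solutions through each $z^{\alpha_0}$, $\alpha_0\geq0$. On $\Lambda_+$ we have $0<\cos\arg z^{\alpha_0}=x_1/|x|+O(|x|^{-2})$, so $\cos\arg z^{\alpha_0}\geq c/|x|$. Along the curve the phase changes by $O(|\alpha-\alpha_0||x|^{-2})$. The nearby solutions with $\alpha\ge0$ are thus admissible, and equal $z^\alpha$. This proves (i).

For (iii), estimate \eqref{grad} with $\ell=\lceil\sqrt\alpha\rceil$ gives $|\nabla z^\alpha|\le C/\sqrt\alpha$ for $\alpha\geq1$, with an absolute constant. By the Arzel\`a--Ascoli theorem, the rescaled solutions have locally uniform subsequential limits. Any limit $\tilde U$ is a bounded weak solution of the continuum equation, so it is smooth. It is equivariant, and $\re\tilde U\ge0$ for $x_1>0$. From \eqref{ground} we get $\int|\nabla f|^2\ge\int(1-|\tilde U|^2)f^2$ for $f\in C_c^\infty(\{x_1>0\})$, so $\tilde U\not\equiv0$. By the strong maximum principle and Hopf's lemma, $\re\tilde U/x_1$ and $\re U/x_1$ are smooth and positive in the plane. So the integral form of \eqref{ground} holds for both, and the proof of Lemma~\ref{lem:unique} with integrals in place of sums gives $\tilde U=U$.
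\end{proof}

\section{Spiral Waves on an Infinite Lattice}\label{sec:spiral}

Fix $\alpha\ge0$, and let $z,r,\mu$ refer to $z^\alpha$. By Theorem~\ref{thm:GL}(ii), \eqref{radial} and \eqref{logflux}, the limit
\[
b_\alpha=\lim_{\rho\to\infty}\Big(\frac1{2\pi}\sum_{|x|\le\rho}r_x^2\mu_x-\log\rho\Big)
\]
exists. Let $\gamma_E$ denote Euler's constant.

\begin{thm}\label{thm:spiral}
For every $\alpha\ge0$ there is $q_0>0$ such that, for $0<q<q_0$, system \eqref{Steady} has a one-armed solution with
\begin{equation}\label{Hagan}
\nu=\frac4q\exp\Big(-\frac\pi q+2b_\alpha-2\gamma_E\Big)\big(1+O(q)\big).
\end{equation}
Its amplitudes and phase differences are uniformly within $O(q)$ of those of $z^\alpha$. Its phase $\arg x+\phi^q_x$ is that of an Archimedean spiral, in the sense that
\begin{equation}\label{Arch}
\limsup_{|x|\to\infty}\Big|\frac{\phi^q_x}{k|x|}+1\Big|\le q,\qquad k=\sqrt{\nu/q}.
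\end{equation}
\end{thm}

Negative $q$ is covered by replacing $z_x$ with $\overline{z_{\bar x}}$, which reverses the signs of $q$ and $\nu$. The case $\alpha=0$ is the Kuramoto--Sakaguchi lattice of \cite{AC}, whose coupling function does not satisfy Hypothesis~\ref{hyp}.

We use the Cole--Hopf transformation to turn the phase equation into an eigenvalue problem. This device is standard in the formal theory of spirals \cite{AC}, and in the study of target patterns, where the frequency corresponds to a weakly bound state \cite{Si,JV}. Here the transformation is not exact. We treat its error as an unknown potential, which is then found by a fixed point argument. Throughout, $q$ is small, the constants $c,C$ are positive and independent of $q$, and
\[
R=e^{\pi/(2q)},\qquad d_x=\min\{|x|,R\}.
\]

\subsection{Linearization at the Core}

Define
\[
j_{xy}=\im(\overline{z_x}z_y)=r_x^2\im c_{xy}=a_{xy}+O(|x|^{-3}),\qquad Jg=\sum_yj_{xy}\nabla_{xy}g .
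\]
We have $|j_{xy}|\le1$, $j_{yx}=-j_{xy}$ and $\sum_yj_{xy}=0$, so $J$ is skew-adjoint. The second estimate of \eqref{radial} holds for $J\Psi$.

Let $\cA s=2r^2s-\alpha\sum_y\re c_{xy}\nabla_{xy}s$. Since $0\le\re c_{xy}\le C$ and $\inf r>0$, this operator is strictly diagonally dominant. A Neumann series shows that $\cA^{-1}$ has entries $O(e^{-c|x-y|})$. For real $\chi$ with bounded gradient, put
\[
s_1(\chi)=-\alpha\cA^{-1}\sum_y\im c_{xy}\nabla_{xy}\chi,\qquad
\cK\chi=\sum_y\big[(\re c_{xy}-1)\nabla_{xy}\chi+\im c_{xy}\nabla_{xy}s_1\big].
\]
Then $w=s_1+\ii\chi$ satisfies $\alpha\re\cD w=2r^2s_1$ and $\im\cD w=\Delta\chi+\cK\chi$. If $m=|x|^{-\beta}$ or $m=d^{-\beta}$, with $0\le\beta\le2$, then
\begin{equation}\label{K}
|\nabla\chi|\le m\quad\Longrightarrow\quad|s_1|\le Cm|x|^{-1},\quad|\cK\chi|\le Cm|x|^{-2}.
\end{equation}

\begin{lemma}\label{lem:core}
The operator $I+\cK P$ is an isomorphism of $X_{5/2}$. The function $f_*=-(I+\cK P)^{-1}\cK P\mu$ satisfies $\sum_{|x|\le\rho}(\mu+f_*)=\sum_{|x|\le\rho}r^2\mu+o(1)$.
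\end{lemma}

\begin{proof}
Since $\sum_yj_{xy}=0$,
\[
r_x^2(\Delta\chi+\cK\chi)_x=\sum_y\big[\re(\overline{z_x}z_y)\nabla_{xy}\chi+j_{xy}(s_{1,x}+s_{1,y})\big].
\]
The bracket is antisymmetric in $x$ and $y$, and equals $\nabla_{xy}\chi+O(|x|^{-2})$. Therefore
\begin{equation}\label{flux}
\sum_{|x|\le\rho}r^2(\Delta\chi+\cK\chi)=\sum_{|x|\le\rho}\Delta\chi+O(1/\rho).
\end{equation}
By Lemma~\ref{lem:P}(a) and \eqref{K}, $\cK P$ is bounded from $X_2$ to $X_{17/6}$. So it is compact on $X_{5/2}$, and $\cK P\mu\in X_{5/2}$. If $f+\cK Pf=0$, then \eqref{flux} with $\chi=Pf$ gives $\sum f=0$. Thus $\chi$ is bounded by Lemma~\ref{lem:P}(b), and constant by Lemma~\ref{lem:kernel}. Hence $f=0$, which proves the first claim. For the second, apply \eqref{flux} to $\chi=P(\mu+f_*)$, which satisfies $\Delta\chi+\cK\chi=\mu$.
\end{proof}

\subsection{The Eigenvalue Problem}

Let $\cV$ be the set of pairs $(f,p)$ of real invariant functions with
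\[
\|f-f_*\|_{5/2}\le1,\qquad \sup|p|\le R^{-5/2}.
\]
It is convex, and compact in the topology of pointwise convergence. For $(f,p)\in\cV$ define
\[
\cT_0=\Delta+qJ+q^2(\mu+f),\qquad \cT=\cT_0+p .
\]
The coefficients $1+qj_{xy}$ of the neighbours are at least $1/2$, so the maximum principle is available. All estimates below are uniform on $\cV$.

\begin{lemma}\label{lem:eigen}
There are $\lambda\in[cR^{-2},CR^{-2}]$ and an invariant $g>0$, equal to $1$ on the core, such that $\cT g=\lambda g$ and
\begin{equation}\label{decay}
g_x\le Ce^{-c|x|/R}\max_{|y|\le R}g_y .
\end{equation}
The pair $(\lambda,g)$ depends continuously on $(f,p)$ for pointwise convergence.
\end{lemma}

\begin{proof}
\emph{Step 1: barriers.} Put $\tau=\log(|x|/R)$ and $g_0=\cos(q\log|x|)=-\sin q\tau$. The derivatives of $t\mapsto\cos qt$ are $O(q^2(1+|t|))$, so \eqref{radial} gives $\cT_0g_0=O(q^2|x|^{-5/2})$.

Let $c_0=\frac1{2\pi}\sum|x|^{-5/2}$, and apply Lemma~\ref{lem:P}(b) to $|x|^{-5/2}-c_0\Delta\log|x|$. We obtain $h\ge0$ with $\Delta h=|x|^{-5/2}$, such that $h-c_0\log|x|$ is bounded and has gradient $O(|x|^{-3/2})$. Then $Jh=O(|x|^{-5/2})$. As $\mu+f\ge0$ outside a fixed finite set, $\cT_0h\ge\frac12|x|^{-5/2}$. So there are constants $B,C_1$ such that
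\[
\pm\cT_0(g_0\pm Bq^2h)\ge0,\qquad 0\le Bq^2h\le q\big(C_1+\tfrac14\max\{\tau,0\}\big).
\]
Also $\cT_0|x|^2=4+O(q)$ and $\cT_0|x|\ge c/|x|$. For a large constant $D$ define
\[
\overline g=g_0-Bq^2h+\frac{Dq|x|^2}{R^2},\qquad
\underline g=g_0+Bq^2h+\frac{q|x|}{DR}.
\]

For $\tau\le0$ we have $q|\tau|\le2$, and so $\overline g/q\ge|\tau|/3-C_1+De^{2\tau}$. For $\tau\ge0$ we have $\overline g/q\ge-2\tau-C_1+De^{2\tau}$. Hence $\overline g\ge q$ if $D$ is large. Since $\cT_0\overline g\le5DqR^{-2}$, it follows that $\cT\overline g\le6DR^{-2}\overline g$.

On $DR<|x|\le DR+1$ we have $\underline g\le q(-\tau/4+C_1+2)<0$ if $D$ is large. Fix such a $D$. On $|x|\le DR$ we have $\cT_0\underline g\ge cqR^{-2}e^{-\tau}$ and $\underline g\le Cq(1+|\tau|)$. At the points of this disc where $\underline g>0$, we get
\begin{equation}\label{sub}
\cT\underline g\ge R^{-2}\Big(\frac{ce^{-\tau}}{1+|\tau|}-R^{-1/2}\Big)\underline g\ \geq\ \lambda_0\,\underline g,
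\end{equation}
where $\lambda_0$ is a fixed positive multiple of $R^{-2}$. The positive part of $\underline g$ on the disc, extended by zero, is therefore a nonzero subsolution of $\cT-\lambda_0$.

\emph{Step 2: existence.} Let $(\lambda_N,g^N)$ be the Perron--Frobenius eigenpair of $\cT$ on $\Lambda_N$ with zero exterior values, where $N>DR$. By simplicity $g^N$ is invariant, and we normalize it to be $1$ on the core. Step 1 gives $\lambda_0\le\lambda_N\le6DR^{-2}$. The eigenvalue equation then gives $g^N_y\le10g^N_x$ for $x\in\Lambda_N$ and $y\sim x$.

For $|x|>R$ we have $q^2(\mu+f)+p\le\lambda_0/2$. Since $\Delta|x|\ge0$, we also have there
\[
(\Delta+qJ)e^{-\kappa|x|}\le C(\kappa^2+q\kappa/R)e^{-\kappa|x|},\qquad0<\kappa\le1 .
\]
If $\kappa$ is a small multiple of $1/R$, then $e^{-\kappa|x|}$ is a supersolution of $\cT-\lambda_N$ in this region. So $g^N$ satisfies \eqref{decay}, and a subsequential limit gives $(\lambda,g)$.

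\emph{Step 3: continuity.} By compactness it suffices to prove uniqueness. Let $(\lambda',g')$ have the same properties, with $\lambda'\le\lambda$, and let $t=\max_{|x|\le R}g/g'$. The function $tg'-g$ is a supersolution of $\cT-\lambda$, is nonnegative for $|x|\le R$, and tends to zero. By the maximum principle on $|x|>R$ it is nonnegative everywhere. It has a zero, so it vanishes identically.
\end{proof}

\begin{lemma}\label{lem:est}
We have $g\le Ce^{-c|x|/R}$ and $|g-1|\le Cq^2|x|^{1/18}$. The function $\chi=q^{-1}\log g$ satisfies
\begin{equation}\label{chi}
\big|\nabla\big(\chi+qP(\mu+f)\big)\big|\le Cq^2d^{-5/6},\qquad|\nabla\chi|\le Cqd^{-5/6}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: $|\nabla\log g|\le C/d$.} Let $\delta_x=|\nabla g|_x/g_x$. Neighbouring values of $g$ have ratio at most $10$, so $\delta\le9$ and it suffices to bound the finite number $\Theta=\sup d\delta$. Take $L\ge9$, suppose $\Theta\ge16L$, and choose $x$ with $d_x\delta_x\ge\Theta/2$. Put $\ell=\lceil L/\delta_x\rceil$, so that $\ell\le2L/\delta_x\le d_x/4$.

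On the square of half-width $\ell$ about $x$ we have $d\ge d_x/2$. Hence $\delta\le4\delta_x$ and $g\le e^{16L}g_x$ there. The equation gives $|\Delta g|\le C(|\nabla g|/d+g/d^2)\le C\Theta d_x^{-2}e^{16L}g_x$ on the square. Dividing \eqref{grad} by $\delta_xg_x$, we find
\[
1\le \frac CL+\frac{CLe^{16L}}{\Theta}.
\]
A fixed large choice of $L$ bounds $\Theta$.

\emph{Step 2: $g\le C$.} The function $\underline g$ lies in $(0,2]$ for $|x|<R$, and is at least $1/2$ on the core. By \eqref{sub} there is a fixed $\varepsilon\in(0,1/2)$ such that $(\cT-\lambda)\underline g\ge0$ for $|x|\le\varepsilon R$. This says that
\[
\sum_y(1+qj_{xy})\,g_y\,\nabla_{xy}(\underline g/g)\ge0 .
\]
By the maximum principle for $\underline g/g$, every ring $\rho<|x|\le\rho+1$ with $1\le\rho\le\varepsilon R$ contains a site where $g\le4$. Each $x$ with $|x|\le R$ is joined to such a site by a path of length $O(d_x)$ on which $d\ge cd_x$. Step 1 gives $g\le C$ for $|x|\le R$, and \eqref{decay} gives $g\le Ce^{-c|x|/R}$.

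\emph{Step 3: the expansion.} Let $\gamma=35/18$. By Lemma~\ref{lem:P},
\[
g-1=P\big[-qJg-q^2(\mu+f)g+(\lambda-p)g\big].
\]
Here $\|Jg\|_\gamma\le C\|\nabla g\|_{\gamma-1}<\infty$, and $\|(\lambda-p)g\|_\gamma\le CR^{-1/18}\le q^3$. Lemma~\ref{lem:P}(a), after absorbing the term with $J$, gives $\|\nabla g\|_{\gamma-1}\le Cq^2$. Thus $|g-1|\le Cq^2|x|^{1/18}$. Substituting these bounds back, we get
\[
\big|\nabla\big(g+q^2P(\mu+f)\big)\big|\le Cq^3|x|^{-17/18}.
\]
For $|x|\le q^{-18}$ we have $g=1+O(q)$, so $\nabla_{xy}\log g=(1+O(q))\nabla_{xy}g$. This proves the first estimate in \eqref{chi} there. For $|x|>q^{-18}$ we have $d\ge q^{-18}$. Then $|\nabla\chi|\le C/(qd)$ and $q|\nabla P(\mu+f)|\le Cqd^{-17/18}$ are both $O(q^2d^{-5/6})$. The second estimate in \eqref{chi} follows from the first.
\end{proof}

\subsection{The Spiral and Its Frequency}

\begin{lemma}\label{lem:fixed}
There are $(f,p)\in\cV$ with $\|f-f_*\|_{5/2}\le Cq$, and a real invariant $s=O(q)$, such that $z\,e^{(1+\ii q)s+\ii\chi}$ solves \eqref{Steady} with $\nu=\lambda/q$.
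\end{lemma}

\begin{proof}
Take any $(f,p)\in\cV$, and put $w=s+\ii(\chi+qs)$. By \eqref{S}, system \eqref{Steady} for $ze^w$ is
\begin{equation}\label{AB}
\alpha\re\cS(w)=r^2(e^{2s}-1),\qquad \mathcal N:=\im\cS(w)-q\re\cS(w)+q\mu=\nu .
\end{equation}
The first equation has the form $s=s_1(\chi)+\cA^{-1}\mathcal R(s)$, where
\[
\mathcal R(s)=-\alpha q\sum_y\im c_{xy}\nabla_{xy}s+O(|\nabla w|^2+s^2).
\]
Use the norm $\sup d^{5/3}|s|$. By \eqref{K} and \eqref{chi}, $s_1$ has norm at most $C_2q$ for a constant $C_2$. On the ball of radius $2C_2q$, the map $\mathcal R$ has size $O(q^2)$ and Lipschitz constant $O(q)$. So there is a unique solution in this ball, and
\[
s=O(qd^{-5/3}),\qquad s-s_1=O(q^2d^{-5/3}).
\]
By uniqueness, $s$ is invariant. Since the ball is compact for pointwise convergence, $s$ also depends continuously on $(f,p)$.

Inserting these bounds and \eqref{chi} in \eqref{ReIm} gives
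\begin{align*}
\im\cS&=\Delta\chi+\cK\chi+q\Delta s+O(q^2d^{-5/2}),\\
\re\cS&=\Delta s-\tfrac12\textstyle\sum_y(\nabla_{xy}\chi)^2-J\chi+O(qd^{-5/2}).
\end{align*}
The terms $\Delta s$ cancel in $\mathcal N$, which is the reason for including $qs$ in the phase. Next, divide $\cT g=\lambda g$ by $qg$ and expand $g_y/g_x=e^{q\nabla_{xy}\chi}$. This gives
\[
\Delta\chi+\frac q2\sum_y(\nabla_{xy}\chi)^2+qJ\chi+q\mu=\frac{\lambda-p}q-qf+O(q^2d^{-5/2}).
\]
Finally, $\cK\chi=-q\cK P(\mu+f)+O(q^2d^{-5/2})$ by \eqref{K} and \eqref{chi}. Since $f+\cK P(\mu+f)=(I+\cK P)(f-f_*)$, we conclude that
\begin{equation}\label{E}
\mathcal N=\frac{\lambda-p}q-q(I+\cK P)(f-f_*)+qE,\qquad|E|\le Cqd^{-5/2}.
\end{equation}
This identity defines an invariant function $E$. It is continuous in $(f,p)$ for pointwise convergence, where for $\cK Pf$ we use dominated convergence. Consider the map
\[
(f,p)\mapsto\Big(f_*+(I+\cK P)^{-1}\big(E\,\mathbf 1_{|x|\le R}\big),\ \ q^2E\,\mathbf 1_{|x|>R}\Big).
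\]
It is continuous, since $\{|x|\le R\}$ is finite. Its first component is within $Cq$ of $f_*$ in $X_{5/2}$, and its second is bounded by $Cq^3R^{-5/2}$. So it maps $\cV$ into itself, and the Schauder--Tychonoff theorem gives a fixed point. At this point \eqref{E} reads $\mathcal N=\lambda/q$.
\end{proof}

\begin{lemma}\label{lem:freq}
If $(f,p)\in\cV$ and $\|f-f_*\|_{5/2}\le Cq$, then $\lambda=4R^{-2}e^{2b_\alpha-2\gamma_E}(1+O(q))$.
\end{lemma}

\begin{proof}
We test the eigenvalue equation against
\[
\Psi_x=\frac{q\,K_{\ii q}(\sqrt\lambda\,|x|)}{|\Gamma(1+\ii q)|},\qquad
K_{\ii q}(\sigma)=\int_0^\infty e^{-\sigma\cosh t}\cos qt\,dt .
\]
Write $\Psi=F(\log|x|)$. The modified Bessel equation says $F''(t)=(\lambda e^{2t}-q^2)F(t)$. The integral gives $|K^{(n)}_{\ii q}|\le|K_0^{(n)}|$, so $\Psi=O(1)$ and $F^{(n)}=O(q)$ for $1\le n\le4$. The power series of the Bessel functions \cite[Chapter 10]{DLMF} gives
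\[
qK_{\ii q}(\sigma)=\im\big[\Gamma(1+\ii q)(\sigma/2)^{-\ii q}\big]+O(\sigma^2),
\]
uniformly for $0<q,\sigma\le1$. Define $b$ by
\begin{equation}\label{b}
\arg\Gamma(1+\ii q)-q\log(\sqrt\lambda/2)=\frac\pi2-qb .
\end{equation}
Since $\arg\Gamma(1+\ii q)=-\gamma_Eq+O(q^3)$, Lemma~\ref{lem:eigen} shows that $b$ is bounded, and it suffices to prove $b=b_\alpha+O(q)$.

Because $J$ is skew-adjoint and $\sum g=O(R^2)$,
\begin{equation}\label{Green}
\sum_xg\,\Phi=-\sum_xp\,g\,\Psi=O(R^{-1/2}),\qquad\Phi:=\big(\Delta-qJ+q^2(\mu+f)-\lambda\big)\Psi .
\end{equation}
By \eqref{radial}, $\Phi=O(q|x|^{-4}+q^2|x|^{-5/2})$. So the sites with $|x|>q^{-2}$ contribute $O(q^3)$.

For $|x|\le q^{-2}+1$ we have $g=1+O(q)$ and $\Psi=\cos qt+O(1/R)=1+O(q)$, where $t=\log|x|+b$. Apply \eqref{radial} to $\cos qt-1+\frac12q^2t^2$, whose second derivative is $q^2(1-\cos qt)$. For $|x|\le q^{-2}$ this gives
\[
\Delta\Psi=-\tfrac12q^2\Delta(t^2)+q^2|x|^{-2}(1-\Psi)+O(q^3|x|^{-5/2}).
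\]
Also $qJ\Psi=O(q^3|x|^{-5/2})$ there. As $\mu+f-|x|^{-2}=O(|x|^{-5/2})$, we get
\[
g\Phi=q^2\big[\mu+f_*-\tfrac12\Delta(t^2)\big]+O(q^3|x|^{-5/2}),\qquad|x|\le q^{-2}.
\]
The bracket is $O(|x|^{-5/2})$ on all of $\Lambda$, so \eqref{Green} shows that its sum over $\Lambda$ is $O(q)$. By Lemma~\ref{lem:core} and \eqref{logflux}, that sum is $2\pi(b_\alpha-b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spiral}]
Take the solution of Lemma~\ref{lem:fixed}. Lemma~\ref{lem:freq} gives \eqref{Hagan}. Since $s$ and $\nabla\chi$ are $O(q)$, the amplitudes and phase differences are within $O(q)$ of those of $z^\alpha$. The phase differences of $z^\alpha$ tend to zero at infinity, so their supremum over non-core edges is less than $\pi/2$. Hence the new solution is one-armed.

Let $\kappa_\pm=(1\pm q)\sqrt\lambda$. As $|x|\to\infty$,
\[
e^{\kappa_\pm|x|}\,(\cT-\lambda)e^{-\kappa_\pm|x|}=\kappa_\pm^2-\lambda+O(\lambda^2+R^{-5/2})+o(1),
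\]
which has the sign $\pm$. The maximum principle outside a large disc bounds $g$ below by a positive multiple of $e^{-\kappa_+|x|}$, and above by a multiple of $e^{-\kappa_-|x|}$. Since $\phi^q-q^{-1}\log g$ is bounded and $\sqrt\lambda/q=k$, this proves \eqref{Arch}.
\end{proof}

\begin{rmk}
The frequency shift cannot be avoided. Let $z$ be any bounded solution of \eqref{Steady} with $q\ne0$ and $q\nu\le0$. Multiply the second equation by $q\eta_n^2|z|^2$ and sum by parts. The Cauchy--Schwarz inequality gives
\[
\sum_{xy}\big(\eta_n(x)^2+\eta_n(y)^2\big)|\nabla_{xy}z|^2\le C(q,z)\sum_{xy}|\nabla_{xy}\eta_n|^2\to0,
\]
so $z$ is constant. The hypotheses of \cite{B2} allow a twist $q=O(\alpha)$, but solutions are sought there with $\nu=0$. For $q\ne0$, that ansatz therefore contains no bounded one-armed wave of \eqref{GL}.
\end{rmk}

\begin{rmk}
Theorem~\ref{thm:spiral} is restricted to small twist, and we have not determined how $q_0$ depends on $\alpha$. Uniqueness is proved only for the admissible solutions of Theorem~\ref{thm:GL}. We have not addressed the dynamical stability of any of these waves.
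\end{rmk}

\end{document}
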